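\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\def\R{{\mathbb R}}
\def\la{{\langle}}
\def\ra{{\rangle}}
\def\pa{{\partial}}
\newcommand{\cleq}{\preccurlyeq}

\title{A short proof of backscattering uniqueness for angularly controlled potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rakesh and Uhlmann proved that two smooth, compactly supported potentials on $\R^3$ with equal backscattering data coincide if their difference is angularly controlled. We give a short, self-contained proof. Angular control puts half of the squared $L^2$ norm of the difference, on every sphere, into a fixed finite set of spherical harmonics. Testing the data against these harmonics leads directly to Gronwall's inequality. The proof also shows that finitely many angular moments of the data suffice.
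\end{abstract}

\section{Introduction}

\subsection{Goal}

We write $B$ for the closed unit ball of $\R^3$, $S$ for its boundary, and $\Box=\pa_t^2-\Delta$. A smooth potential $q$ supported in $B$ is probed by a plane wave travelling in the direction $\omega\in S$. The total wave $U(x,t,\omega)$ is determined by
\begin{equation}\label{eq:U}
(\Box+q)U=0 \quad\text{on } \R^3\times\R, \qquad U=\delta(t-x\cdot\omega)\quad\text{for } t<-1,
\end{equation}
and $u=U-\delta(t-x\cdot\omega)$ is the scattered wave. As in [RU14], the far field pattern in the direction $\theta\in S$ is the distribution in $s\in\R$ given by
\begin{equation}\label{eq:alpha}
\alpha(\theta,\omega,s):=-\frac{1}{2\pi}\int_{x\cdot\theta=1}(\theta\cdot\nabla u)(x,1-s,\omega)\,dS_x .
\end{equation}
The inverse backscattering problem asks whether the echoes $\alpha(-\omega,\omega,s)$ determine $q$. To our knowledge it is open in general. Rakesh and Uhlmann [RU14] proved uniqueness when the difference of the two potentials is angularly controlled, and our aim is a simpler proof of their theorem.

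\subsection{The problem and the results}

We need two standard facts about the direct problem. Here $H$ is the Heaviside function.

\begin{theorem}[The direct problem]\label{thm:forward}
Let $q$ be smooth and supported in $B$.
\begin{enumerate}
\item[(a)] There is a function $a(x,\sigma,\omega)$, with $a$ and $a_\sigma$ continuous on $\R^3\times[0,\infty)\times S$, such that
\[
U(x,t,\omega)=\delta(\sigma)+a(x,\sigma,\omega)H(\sigma),\qquad \sigma=t-x\cdot\omega .
\]
\item[(b)] As distributions in $s$,
\[
\alpha(\theta,\omega,s)=-\frac{1}{4\pi}\int_B q(x)\,U(x,x\cdot\theta-s,\omega)\,dx .
\]
\end{enumerate}
\end{theorem}

From now on $q_1,q_2$ are smooth potentials supported in $B$, a subscript $1$ or $2$ on $U$, $a$, $\alpha$ indicates the potential, and
\[
p:=q_1-q_2,\qquad \Omega_{ij}:=x_i\pa_j-x_j\pa_i .
\]
The main result is Theorem 2 of [RU14].

\begin{theorem}[Rakesh--Uhlmann]\label{thm:main}
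Assume that, for some constant $C$,
\begin{equation}\label{eq:angular}
\int_S|(\Omega_{ij}p)(\rho\theta)|^2\,d\theta\le C\int_S|p(\rho\theta)|^2\,d\theta,
\qquad 0\le\rho\le1,\quad i,j=1,2,3 .
\end{equation}
If $\alpha_1(-\omega,\omega,s)=\alpha_2(-\omega,\omega,s)$ for every $\omega\in S$ and $s\in[0,2]$, then $q_1=q_2$.
\end{theorem}

Fix an orthonormal basis $\{\phi_n\}$ of $L^2(S)$ made of real homogeneous harmonic polynomials, let $d_n$ be the degree of $\phi_n$, and put
\[
p_n(\rho):=\int_S p(\rho\theta)\,\phi_n(\theta)\,d\theta,\qquad
E(\rho):=\int_S|p(\rho\theta)|\,d\theta .
\]
The proof of Theorem \ref{thm:main} consists in playing two inequalities against each other. Angular control bounds $E$ by finitely many of the $|p_n|$. Equality of the data bounds each $\tau|p_n(\tau)|$ by a multiple of $\int_\tau^1E(\rho)\,d\rho$. The second bound uses no hypothesis on $p$, and the growth of its constant with $n$ does not matter.

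The same argument therefore works with a weaker hypothesis and less data.

\begin{theorem}[Finitely many moments]\label{thm:moments}
Assume that, for some $N\ge0$ and some constant $C'$,
\begin{equation}\label{eq:low}
E(\rho)\le C'\sum_{d_n\le N}|p_n(\rho)|,\qquad 0<\rho\le1 .
\end{equation}
If $\int_S(\alpha_1-\alpha_2)(-\omega,\omega,s)\,\phi_n(\omega)\,d\omega=0$ for all $s\in[0,2]$ and all $n$ with $d_n\le N$, then $q_1=q_2$.
\end{theorem}

For instance, (\ref{eq:low}) holds with $N=0$ if $p$ is radial, or more generally if $p$ is real and has one sign on each sphere $|x|=\rho$. The sign may depend on $\rho$. In that case only the mean of the data over $\omega$ is needed.

\subsection{History}

Uniqueness is known for ordered potentials [St90], and locally near small or generic potentials [ER92], [St92], [MU08]. Conditions of the type (\ref{eq:angular}) also occur in [RS11], in the point source problem [RU15], [Bl17], and in fixed angle scattering [RS20].

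The proof in [RU14] starts from an identity for the difference of the data, which goes back to the adjoint arguments of Santosa and Symes [SnSy88] and Stefanov [St90]. That identity is our Proposition \ref{prop:identity}. We derive it from the symmetry of the free Green's function, which is the usual reciprocity argument of scattering theory. Theorem \ref{thm:forward}(a) is proved by the classical progressing wave expansion [CH89], as in [RU14], with the remainder summed as in [Bl17].

The simplification is in the passage from the identity to uniqueness. In [RU14] the derivative of the Radon transform of $p$ is split geometrically into a point value and an integral of tangential derivatives. These are expanded in the $\Omega_{ij}p$ and estimated against the singular weight $(\rho^2-\tau^2)^{-1/2}$. The resulting Abel inequality is then iterated to remove the singularity. The papers [RU15] and [Bl17] follow the same route. None of these steps is needed here: no derivative of $p$ enters the estimate of the data, and its kernel is bounded.

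It is classical that the Radon transform acts as a Volterra operator on each spherical harmonic component [Co63], [Lu66], [De79]. It is also remarked in [RU14] that Deans's formula gives another way to their Radon transform estimate. Our Proposition \ref{prop:average} is an elementary, perturbed form of that classical fact. What we add is the reduction of (\ref{eq:angular}) to (\ref{eq:low}) by Chebyshev's inequality, which removes the need for any estimate uniform in the degree.

We take for granted only textbook facts: uniqueness, finite speed of propagation and smoothness for the Cauchy problem for $\Box+q$, the formulas of d'Alembert and Kirchhoff [CH89], and the basic properties of spherical harmonics [SW71]. The symbol $\cleq$ stands for an inequality up to a constant factor which does not depend on $\tau$ or $\rho$.

\section{Proof of Theorem \ref{thm:forward}}

By Kirchhoff's formula, if $f$ vanishes for large negative $t$, then the solution of $\Box v=f$ with the same property is
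\[
(Gf)(x,t):=\int_{\R^3}\frac{f(y,t-|x-y|)}{4\pi|x-y|}\,dy .
\]

\begin{enumerate}
\item[(a)] Put $h_{-1}=\delta$ and $h_j(\sigma)=\sigma^jH(\sigma)/j!$ for $j\ge0$. Define smooth functions of $(x,\omega)$ by
\[
c_{-1}=1,\qquad c_{j+1}(x,\omega)=\frac12\int_{-\infty}^0\big((\Delta-q)c_j\big)(x+\lambda\omega,\omega)\,d\lambda .
\]
For $j\ge0$, $c_j$ is supported in $B+[0,\infty)\omega$ and $2\,\omega\cdot\nabla c_j=(\Delta-q)c_{j-1}$. With $h_j$ evaluated at $t-x\cdot\omega$, we have
\[
(\Box+q)(c_jh_j)=2(\omega\cdot\nabla c_j)\,h_j'-\big((\Delta-q)c_j\big)h_j .
\]
The sum over $j$ telescopes. So $U=\sum_{j=-1}^2c_jh_j+r$, where $r=0$ for $t<-1$ and
\[
(\Box+q)r=F:=\big((\Delta-q)c_2\big)h_2 .
\]
The functions $F$ and $F_t$ are continuous in $(x,t,\omega)$, bounded when $t$ is bounded above, and zero for $t\le\max(-1,x\cdot\omega)$. The operator $G$ preserves these three properties, commutes with $\pa_t$, and turns a bound $|f|\le h_k(t+1)$ into $|Gf|\le h_{k+2}(t+1)$. Hence the series
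\[
r=\sum_{n\ge0}(-Gq)^nGF
\]
and its $t$ derivative converge uniformly when $t$ is bounded above, and $r$, $r_t$ have the same three properties. Now take $a=c_0+c_1\sigma+c_2\sigma^2/2+r(x,\sigma+x\cdot\omega,\omega)$.

\item[(b)] After convolution in $t$ with a test function, we may treat $u$ and $U$ as smooth. Set
\[
W(z,t)=\int_{x\cdot\theta=z}u\,dS_x,\qquad f(z,t)=\int_{x\cdot\theta=z}qU\,dS_x .
\]
Since $\Box u=-qU$ and $u$ has compact support in $x$ for bounded $t$, we get $W_{tt}-W_{zz}=-f$. Also $W=0$ for large negative $t$, so d'Alembert's formula gives
\[
W(z,t)=-\frac12\int_{-1}^1\int_{-\infty}^{t-|z-z'|}f(z',t')\,dt'\,dz' .
\]
Hence $W_z(1,1-s)=\frac12\int_{-1}^1f(z',z'-s)\,dz'$. By (\ref{eq:alpha}) the left side is $-2\pi\alpha(\theta,\omega,s)$, which proves (b). \qed
\end{enumerate}

\section{An identity for the data}

Define
\[
A(\tau,\omega):=8\pi\,(\alpha_2-\alpha_1)(\omega,-\omega,2\tau).
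\]
The data in Theorem \ref{thm:main} agree exactly when $A=0$ on $[0,1]\times S$.

\begin{proposition}\label{prop:identity}
There is a function $k(x,\sigma,\omega)$, with $k$ and $k_\sigma$ continuous on $B\times[0,\infty)\times S$, such that
\begin{equation}\label{eq:identity}
A(\tau,\omega)=\int_{x\cdot\omega=\tau}p(x)\,dS_x+\int_{x\cdot\omega>\tau}p(x)\,k(x,x\cdot\omega-\tau,\omega)\,dx .
\end{equation}
In particular, $A$ is continuous.
\end{proposition}

\begin{proof}
Fix $\omega$ and let $U_0=\delta(t-x\cdot\omega)$, so that $U_0=U_j+G(q_jU_j)$ for $j=1,2$. With $*$ denoting convolution in $t$, put
\[
\la f,g\ra:=\int_B f(x,\cdot)*g(x,\cdot)\,dx .
\]
If $f,g$ are continuous, supported over $B$, and zero for large negative $t$, then Fubini's theorem gives
\[
\la f,Gg\ra(t)=\int_B\int_B\frac{\big(f(x,\cdot)*g(y,\cdot)\big)(t-|x-y|)}{4\pi|x-y|}\,dy\,dx=\la Gf,g\ra(t).
\]
Mollifying in $t$ and passing to the limit, we may apply this to $f=q_1U_1$ and $g=q_2U_2$. Therefore
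\begin{align*}
\la q_1U_1,U_0\ra-\la U_0,q_2U_2\ra
&=\la q_1U_1,\,U_2+G(q_2U_2)\ra-\la U_1+G(q_1U_1),\,q_2U_2\ra\\
&=\la pU_1,U_2\ra .
\end{align*}
By Theorem \ref{thm:forward}(b), the left side at $t=-s$ is $4\pi(\alpha_2-\alpha_1)(-\omega,\omega,s)$. By Theorem \ref{thm:forward}(a),
\[
(U_1*U_2)(x,t)=\delta(\sigma)+b(x,\sigma,\omega)H(\sigma),\qquad \sigma=t-2x\cdot\omega,
\]
where, suppressing $x$ and $\omega$,
\[
b(\sigma)=a_1(\sigma)+a_2(\sigma)+\int_0^\sigma a_1(\sigma-\lambda)\,a_2(\lambda)\,d\lambda .
\]
Both $b$ and $b_\sigma$ are continuous for $\sigma\ge0$. Replace $\omega$ by $-\omega$ and take $s=2\tau$, so that $\sigma=2(x\cdot\omega-\tau)$. This gives (\ref{eq:identity}) with $k(x,\sigma,\omega)=2b(x,2\sigma,-\omega)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{An average over the directions}

\begin{proposition}\label{prop:average}
Let $Y$ be a polynomial on $\R^3$ such that $\int_SA(\tau,\omega)Y(\omega)\,d\omega=0$ for $0<\tau<1$. Then
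\[
\tau\left|\int_Sp(\tau\theta)\,Y(\theta)\,d\theta\right|\cleq\int_\tau^1E(\rho)\,d\rho,\qquad 0<\tau<1 .
\]
\end{proposition}

\begin{proof}
For $x=\rho\theta$ with $\theta\in S$, parametrize the directions by
\[
\omega=z\theta+\sqrt{1-z^2}\,\eta,\qquad x\cdot\omega=\rho z,\qquad d\omega=d\eta\,dz .
\]
Here $-1\le z\le1$, and $\eta$ runs over the unit circle orthogonal to $\theta$. Put
\[
m(\theta,z):=\int Y(\omega)\,d\eta .
\]
When $Y(\omega)$ is expanded, the odd powers of $\sqrt{1-z^2}$ have coefficients which are odd in $\eta$, and these integrate to zero. So $m$ is a polynomial in $z$ with coefficients continuous in $\theta$. Moreover $m(\theta,1)=2\pi Y(\theta)$.

Multiply (\ref{eq:identity}) by $Y(\omega)$ and integrate in $\omega$ first. Only points with $\rho\ge\tau$ contribute, and for $\rho>\tau$ we have
\[
\int_S\delta(x\cdot\omega-\tau)\,Y(\omega)\,d\omega=\rho^{-1}m(\theta,\tau/\rho).
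\]
Since $dx=\rho^2\,d\theta\,d\rho$, we obtain
\begin{equation}\label{eq:volterra}
0=\int_\tau^1\int_SK(\tau,\rho,\theta)\,p(\rho\theta)\,d\theta\,d\rho,\qquad 0<\tau<1,
\end{equation}
where
\[
K(\tau,\rho,\theta):=\rho\,m(\theta,\tau/\rho)+\rho^2\int_{\tau/\rho}^1\int Y(\omega)\,k(\rho\theta,\rho z-\tau,\omega)\,d\eta\,dz .
\]
The functions $m_z$, $k$, $k_\sigma$ are continuous and are evaluated on compact sets. So $K$ and $K_\tau$ are continuous and bounded for $0<\tau\le\rho\le1$, $\theta\in S$. On the diagonal, $K(\tau,\tau,\theta)=2\pi\tau Y(\theta)$. Differentiating (\ref{eq:volterra}) in $\tau$ gives
\[
2\pi\tau\int_Sp(\tau\theta)\,Y(\theta)\,d\theta=\int_\tau^1\int_SK_\tau(\tau,\rho,\theta)\,p(\rho\theta)\,d\theta\,d\rho ,
\]
and the proposition follows from the bound on $K_\tau$.
\end{proof}

\subsection{The reduction to low harmonics}

We show that (\ref{eq:angular}) implies (\ref{eq:low}). The $\Omega_{ij}$ are skew-symmetric on $L^2(S)$, and $\sum_{i<j}\Omega_{ij}^2\phi_n=-d_n(d_n+1)\phi_n$. Hence, for each $\rho$,
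\[
\sum_nd_n(d_n+1)|p_n(\rho)|^2=\sum_{i<j}\int_S|(\Omega_{ij}p)(\rho\theta)|^2\,d\theta\le3C\sum_n|p_n(\rho)|^2 .
\]
Choose $N$ with $(N+1)(N+2)\ge6C$. Then the terms with $d_n>N$ make up at most half of $\sum_n|p_n(\rho)|^2$. By the Cauchy--Schwarz inequality,
\[
E(\rho)^2\le4\pi\sum_n|p_n(\rho)|^2\le8\pi\sum_{d_n\le N}|p_n(\rho)|^2 ,
\]
which gives (\ref{eq:low}) with $C'=\sqrt{8\pi}$.

\subsection{The proof of Theorem \ref{thm:main}}\label{subsec:end}

The data agree, so Proposition \ref{prop:average} applies to each of the finitely many $\phi_n$ with $d_n\le N$. Together with (\ref{eq:low}), it gives a constant $L>0$ such that
\[
\tau E(\tau)\le C'\sum_{d_n\le N}\tau|p_n(\tau)|\le L\int_\tau^1E(\rho)\,d\rho,\qquad 0<\tau<1 .
\]
This says that $\tau^L\int_\tau^1E(\rho)\,d\rho$ has a nonnegative derivative on $(0,1)$. The function is itself nonnegative and vanishes at $\tau=1$, so it is identically zero. Thus $E=0$ on $(0,1]$, and $q_1=q_2$. \qed

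\section{Proof of Theorem \ref{thm:moments}}

Since $\phi_n(-\omega)=(-1)^{d_n}\phi_n(\omega)$, the assumption on the data says that $\int_SA(\tau,\omega)\phi_n(\omega)\,d\omega=0$ for $\tau\in[0,1]$ and $d_n\le N$. Subsection \ref{subsec:end} uses only this and (\ref{eq:low}), so it applies unchanged. \qed

\begin{thebibliography}{SnSy88}

\bibitem[Bl17]{Bl17} E. Bl{\aa}sten, Well-posedness of the Goursat problem and stability for point source inverse backscattering, \emph{Inverse Problems} 33 (2017), 125003; arXiv:1705.09442.

\bibitem[Co63]{Co63} A. M. Cormack, Representation of a function by its line integrals, with some radiological applications, \emph{J. Appl. Phys.} 34 (1963), 2722--2727.

\bibitem[CH89]{CH89} R. Courant and D. Hilbert, \emph{Methods of Mathematical Physics}, Vol. II, Wiley, 1989.

\bibitem[De79]{De79} S. R. Deans, Gegenbauer transforms via the Radon transform, \emph{SIAM J. Math. Anal.} 10 (1979), 577--585.

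\bibitem[ER92]{ER92} G. Eskin and J. Ralston, Inverse backscattering, \emph{J. Anal. Math.} 58 (1992), 177--190.

\bibitem[Lu66]{Lu66} D. Ludwig, The Radon transform on Euclidean space, \emph{Comm. Pure Appl. Math.} 19 (1966), 49--81.

\bibitem[MU08]{MU08} R. Melrose and G. Uhlmann, Generalized backscattering and the Lax--Phillips transform, \emph{Serdica Math. J.} 34 (2008), 355--372.

\bibitem[RS11]{RS11} Rakesh and P. Sacks, Uniqueness for a hyperbolic inverse problem with angular control on the coefficients, \emph{J. Inverse Ill-Posed Probl.} 19 (2011), 107--126; arXiv:1012.3673.

\bibitem[RS20]{RS20} Rakesh and M. Salo, Fixed angle inverse scattering for almost symmetric or controlled perturbations, \emph{SIAM J. Math. Anal.} 52 (2020), 5467--5499; arXiv:1905.03974.

\bibitem[RU14]{RU14} Rakesh and G. Uhlmann, Uniqueness for the inverse backscattering problem for angularly controlled potentials, \emph{Inverse Problems} 30 (2014), 065005; arXiv:1307.0877.

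\bibitem[RU15]{RU15} Rakesh and G. Uhlmann, The point source inverse back-scattering problem, \emph{Contemp. Math.} 644 (2015), 279--289; arXiv:1403.1766.

\bibitem[SnSy88]{SnSy88} F. Santosa and W. W. Symes, High-frequency perturbational analysis of the surface point-source response of a layered fluid, \emph{J. Comput. Phys.} 74 (1988), 318--381.

\bibitem[St90]{St90} P. Stefanov, A uniqueness result for the inverse back-scattering problem, \emph{Inverse Problems} 6 (1990), 1055--1064.

\bibitem[St92]{St92} P. Stefanov, Generic uniqueness for two inverse problems in potential scattering, \emph{Comm. Partial Differential Equations} 17 (1992), 55--68.

\bibitem[SW71]{SW71} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\end{thebibliography}

\end{document}
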